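\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textbf{Proof. }}{$\bigtriangleup$\medskip}
\newenvironment{proofof}[1]{\noindent\textbf{Proof of Theorem #1. }}{$\bigtriangleup$\medskip}

\newcommand{\con}[2]{\langle #1,#2\rangle}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A $T$-ideal with Infinitely Many Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Latyshev asked whether the highest multilinear words of every $T$-ideal
come from finitely many of them by monotonous substitutions and
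multiplication by words. A negative answer is given over every field of
characteristic zero or $p>3$. The counterexample is the ideal of identities
of the algebra $M_{2,1}$. As a by-product, it is shown that for $p>3$ the
codimension exponent of an associative algebra can be irrational.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p\geq0$, and let $\Gamma$ be a
$T$-ideal of the free associative algebra without unity on the letters
$x_1<x_2<\cdots$. A multilinear word is {\it reducible} if, modulo $\Gamma$,
it is a linear combination of lexicographically lower words in the same
letters. Otherwise it is {\it normal}. The normal words form bases for the
multilinear components of the relatively free algebra.

Reducibility survives multiplication by words and {\it monotonous} (or
isotone) substitutions, that is, substitutions of words for letters which
preserve the lexicographical order. An {\it obstruction} of $\Gamma$ is a
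reducible word which has no proper reducible subword and is not a
monotonous image of a shorter reducible word. Obstructions are counted up
to an order-preserving renaming of letters.

\medskip
\noindent{\bf Problem} (Latyshev~\cite{Lat06}). {\it Does every $T$-ideal
have only finitely many obstructions?}
\medskip

This is the Gr\"obner basis form of the Specht problem. A positive answer
would give a combinatorial proof of Kemer's finite basis
theorem~\cite{Kemer} for $p=0$, and it would solve the Specht problem for
multilinear identities for $p>0$. The problem is recorded as open
in~\cite{BK} and~\cite[Chapter 1]{Khar}, and we know of no later solution.
Latyshev obtained a positive answer for products of commutators and for the
triple commutator~\cite{Lat06}, and for Lie nilpotency of index
$4$~\cite{Lat12}. For the identity $x^3=0$ and $p=2,3$,
Lopatin~\cite{Lop} showed that all reducible words come from words of length
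at most $5$. He used monotonous substitutions to produce reducible words,
and linear functions vanishing on identities to prove that the remaining
words are normal.

We apply these two tools to the Grassmann envelope $M_{2,1}$ of the matrix
superalgebra of size $(2|1)$, which for $p=0$ is one of the verbally prime
algebras of~\cite{Kemer}. The result (Theorem~\ref{theo1}) is the following.
\begin{quote}
{\it If $p=0$ or $p>3$, then the ideal of identities of $M_{2,1}$ has
obstructions of arbitrarily large length.}
\end{quote}
So the answer to Latyshev's problem is negative. The cases $p=2,3$ are not
treated, and the result does not decide the multilinear Specht problem.

The passage between words and permutations used in the proof also applies
to codimensions. For $p>3$ it gives an algebra with exponent
$4\cos^2(\pi/p)$ (Theorem~\ref{theo2}).

No computer calculations are needed. The description of trace identities by
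permutations and the way of removing traces in Lemma~\ref{killer} are due to
Razmyslov~\cite{Raz85,RazBook}. Our words are long chains with two special
ends, a familiar shape for infinite antichains of permutations
(see~\cite{SB}). Lemma~\ref{local} is close in spirit to the super version
of Fitting's lemma of Eisenbud and Weyman~\cite{EW}.

\section{Preliminaries}

From now on $p=0$ or $p>3$. All words and polynomials are multilinear. For
words $u,w$ in the same letters, $u<w$ means that $u$ has the lower letter
at the first position where they differ. We write $u\prec w$ if every letter
of $u$ is lower than every letter of $w$. A permutation of letters acts on
words by renaming.

A word $w$ {\it contains} a word $u$ if some subsequence of $w$, not
necessarily consecutive, becomes $u$ after an order-preserving renaming of
letters. Words with disjoint sets of letters are compared by their first
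letters. Hence a substitution is monotonous exactly when the first letters
of the substituted words are ordered like the letters they replace.

All tensor products are taken in the category of superspaces, so factors are
permuted by the sign rule. Let $V$ have the basis $e_1,e_2,e_3$, where
$e_1,e_2$ are even and $e_3$ is odd, and let $\ep_1,\ep_2,\ep_3$ be the dual
basis. Put $A=\End V=V\otimes V^*$, and denote its matrix units by $E_{ij}$.
Regarded as a Lie superalgebra, $A$ is $\gl(V)$. For the infinitely
generated Grassmann algebra $G=G_0\oplus G_1$ put
$$M_{2,1}=A_0\otimes G_0\ \oplus\ A_1\otimes G_1 .$$
The supertrace $\str$ maps $M_{2,1}$ to the central subalgebra $G_0$, and
$\str(1)=1$. In Sections~\ref{aux}--\ref{main}, $\Gamma$ is the ideal of
identities of $M_{2,1}$. A multilinear polynomial of degree $d$, with or
without supertraces, vanishes on $M_{2,1}$ if and only if the map
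$A^{\otimes d}\to A$ which it defines by the sign rule is zero.

For finite sets $R$ and $C$, whose elements are called {\it rows} and {\it
columns}, let
$$T(R,C)=(V^*)^{\otimes R}\otimes V^{\otimes C}.$$
Denote by $\con{r}{c}$ the contraction of the factors in row $r$ and column
$c$. It is an even homomorphism of $\gl(V)$-modules, and contractions of
disjoint pairs commute. For a bijection $\sigma:R\to C$ let
$[\sigma]:T(R,C)\to K$ be the product of all $\con{r}{\sigma(r)}$. A word
$w=y_1\cdots y_d$ gives two such bijections.

{\it The first bijection.} Take the rows $*,y_1^*,\ldots,y_d^*$ and the
columns $y_1,\ldots,y_d,\infty$. The column $y$ and the row $y^*$ are the two
factors of the copy of $A$ which belongs to the letter $y$. The row $*$ and
the column $\infty$ select a matrix entry of the result. Define
$$\hat w:\quad *\mapsto y_1,\quad y_1^*\mapsto y_2,\quad\ldots,\quad
y_d^*\mapsto\infty .$$
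Then, for words $u$ in the same letters,
\begin{equation}\label{ident}
\sum\nolimits_u\alpha_u u\in\Gamma\quad\Longleftrightarrow\quad
\sum\nolimits_u\alpha_u[\hat u]=0 .
\end{equation}
Let $\sigma$ be any bijection between these rows and columns. Start from
$*$, and alternately apply $\sigma$ and pass from a column $y$ to the row
$y^*$, until $\infty$ is reached. The letters met on the way form a word $m$,
and the other letters form cycles $m_1,\ldots,m_r$. The function $[\sigma]$
corresponds to the monomial $m\str(m_1)\cdots\str(m_r)$. Thus every linear
relation between the functions $[\sigma]$ is a trace identity of $M_{2,1}$.

{\it The second bijection.} Take the rows $1,\ldots,d$ and the columns
$y_1,\ldots,y_d$, and send $i$ to $y_i$. The resulting function is denoted by
$[w]$. We call $i$ the row of the letter $y_i$.

\medskip
\noindent{\bf Definition.} A word $w=y_1\cdots y_d$ is {\it dependent} if
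$[w]\in\lin\{[u]\mid u<w\}$. A {\it witness} for $w$ is a tensor $t$ with
rows $1,\ldots,d$ and columns $y_1,\ldots,y_d$ such that $[w](t)\neq0$ and
\begin{equation}\label{wit}
\con{i}{y_j}\,\con{i-1}{y_{i-1}}\cdots\con{1}{y_1}\,t=0
\quad\mbox{whenever } i<j \mbox{ and } y_i>y_j .
\end{equation}
Note that~(\ref{wit}) asks for the vanishing of a tensor, not of a number.

\section{Auxiliary results}\label{aux}

We need the hook theorem of Berele--Regev~\cite{BR} and Sergeev~\cite{Ser}.

\begin{lemma}\label{hook}
Let $p=0$, let $U$ be a superspace of dimension $(m|n)$, and let $\lambda$
be a partition of $N$. The minimal two-sided ideal of $KS_N$ corresponding
to $\lambda$ annihilates $U^{\otimes N}$ if $\lambda_{m+1}>n$, and acts
faithfully otherwise.
\end{lemma}

In particular, Young symmetrizers of shape $(2,2,2)$, with the row and
column factors in either order, annihilate $V^{\otimes6}$. This is an
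equality of integer matrices, so it holds for every $p$.

\begin{lemma}\label{pattern}
1. A word which contains a reducible word is reducible.

2. Every reducible word contains an obstruction.
\end{lemma}
\begin{proof}
1. Let $w=v_0z_1v_1\cdots z_dv_d$, where the letters $z_1,\ldots,z_d$ are
ordered like those of a reducible word $y_1\cdots y_d$, and the words $v_i$
may be empty. Take an identity with highest word $y_1\cdots y_d$, substitute
$z_iv_i$ for $y_i$, and multiply by $v_0$ on the left. The highest word of
the result is $w$.

2. A word contains its subwords. A monotonous image of $u$ contains $u$, as
one sees from the first letters of the substituted words. So a shortest
reducible word contained in a given one is an obstruction.
\end{proof}

\begin{lemma}\label{killer}
There are multilinear polynomials $f(x,Y)$ and $g(Y)\notin\Gamma$, where $Y$
is a set of letters, such that $f(x,Y)=\str(x)g(Y)$ holds in $M_{2,1}$.
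\end{lemma}
\begin{proof}
The superspace $A$ has dimension $(5|4)$. Its subspace $A'=\ker\str$ has
dimension $(4|4)$ and is spanned by supercommutators. We first find $N$ and
$e\in KS_N$ which annihilates $(A')^{\otimes N}$ but not $A^{\otimes N}$.

If $p=0$, take a Young symmetrizer of the $5\times5$ square and use
Lemma~\ref{hook}. If $p>0$, take $N=5+4(p-1)$ and
$e=\sum_\pi\sgn(\pi)\pi$. The image of a basis tensor under this element is
non-zero exactly when each even basis vector occurs at most once and each
odd one occurs at most $p-1$ times. This is possible in $A^{\otimes N}$ and
impossible in $(A')^{\otimes N}$.

Let $F$ be the combination of the words
$z_0x_{\pi(1)}z_1\cdots x_{\pi(N)}z_N$ whose map is the action of $e$ on the
factors $x_1,\ldots,x_N$, followed by the map of $z_0x_1z_1\cdots x_Nz_N$. By
choosing matrix units for $z_0,\ldots,z_N$ we can extract, up to sign, any
coordinate of a tensor from $A^{\otimes N}$. Hence $F\notin\Gamma$.

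Replace $x_1,\ldots,x_N$, one after another, by commutators of new letters.
By the choice of $e$, the last polynomial lies in $\Gamma$. So at some step
we have a polynomial $f(x,Y)\notin\Gamma$ with $f([x',x''],Y)\in\Gamma$. The
map of $f$ vanishes for $x\in A'$. Since $x-\str(x)1\in A'$ for every
$x\in A$, we get $f(x,Y)=\str(x)f(1,Y)$. Put $g=f(1,Y)$. It does not lie in
$\Gamma$, because $f$ does not.
\end{proof}

\section{Elimination of traces}

The next statement converts information about the functions $[w]$ into
information about ordinary identities.

\begin{prop}\label{transfer}
1. If $u$ and $v$ have witnesses and $u\prec v$, then $uv$ has a witness.

2. If $w$ has a witness, $s$ is normal and $w\prec s$, then $ws$ is normal.

3. If $w$ is dependent, then there is a normal word $s$ such that $w\prec s$
and $ws$ is reducible.
\end{prop}
\begin{proof}
1. Take the tensor product of the two witnesses. In~(\ref{wit}) the letters
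$y_i,y_j$ either both belong to $u$ or both belong to $v$.

In items 2 and 3 let $w=y_1\cdots y_d$, and identify the rows $1,\ldots,d$
with the rows $*,y_1^*,\ldots,y_{d-1}^*$.

2. Let $t$ be a witness for $w$. By~(\ref{ident}) there is a tensor $t'$
such that $[\hat s](t')\neq0$ and $[\hat u](t')=0$ for all $u<s$. Rename the
row $*$ of $t'$ as $y_d^*$. Then $[\widehat{ws}](t\otimes t')\neq0$.

Let $z<ws$. Suppose that $z$ first differs from $ws$ at a position
$i\leq d$. As $w\prec s$, the letter of $z$ at this position is some
$y_j<y_i$ with $j>i$. So $[\hat z]$ factors through the contraction
in~(\ref{wit}) and vanishes on $t\otimes t'$. Otherwise $z=wu$ with $u<s$,
and $[\hat z](t\otimes t')=[w](t)\,[\hat u](t')=0$. By~(\ref{ident}), $ws$ is
normal.

3. Let $[w]=\sum_{u<w}\alpha_u[u]$. Extend every bijection in this relation
by $y_d^*\mapsto\infty$. We get a trace identity
\begin{equation}\label{trace}
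w=\sum_{u<w}\alpha_u\,m_u\str(m_{u,1})\cdots\str(m_{u,r(u)}),
\qquad r(u)\leq d .
\end{equation}
If $u$ begins with $y_1\cdots y_{i-1}y$, where $y<y_i$, then the path
starting at $*$ meets the letters $y_1,\ldots,y_{i-1},y$ first. Hence $m_u$
also begins with $y_1\cdots y_{i-1}y$.

Take $f,g$ from Lemma~\ref{killer} and put
$$h=g(Y_1)z_1\,g(Y_2)z_2\cdots g(Y_d)z_d ,$$
where all letters are distinct and higher than those of $w$. Any non-zero
homogeneous values of the $g(Y_i)$ in $A$ can be joined by matrix units into
a non-zero product. Therefore $h\notin\Gamma$. Modulo $\Gamma$ it equals a
non-zero combination $h'$ of normal words. Let $s$ be the highest of them.

Multiply~(\ref{trace}) by $h$ on the right. On the left-hand side replace
$h$ by $h'$. On the right-hand side replace each $\str(m_{u,j})g(Y_j)$ by
$f(m_{u,j},Y_j)$. The result is a multilinear identity without traces. The
highest word on its left-hand side is $ws$. Every word on its right-hand
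side begins with some $m_u$, and so is lower than $ws$.
\end{proof}

\section{Obstructions of $M_{2,1}$}\label{main}

\noindent{\bf Notation.} Fix $k\geq1$ and take $3k+4$ letters, ordered as
follows:
$$a_1<a_2<a_3<a_4<a_5<b_1<c_1<a_6<b_2<c_2<\cdots<a_{k+4}<b_k<c_k .$$
Define
$$B_1=c_1b_1a_2a_1,\qquad B_j=c_jb_ja_{j+1}\ \ (2\leq j\leq k),\qquad
B_{k+1}=a_{k+4}a_{k+3}a_{k+2},$$
$$\un w=B_1\cdots B_{k+1},\qquad \un u_j=B_1\cdots B_j,\qquad
\un v_j=B_j\cdots B_{k+1}.$$
For example, if $k=2$ and the letters are numbered in increasing order, then
$\un w$ is $7,6,2,1,10,9,3,8,5,4$.

\begin{theo}\label{theo1}
Let $p=0$ or $p>3$. For every $k$ the ideal of identities of $M_{2,1}$ has
an obstruction of length at least $\lfloor(k-1)/3\rfloor$. In particular, it
has infinitely many obstructions.
\end{theo}

We shall show that $\un w$ is dependent (Lemma~\ref{dep}), while its two
ends have witnesses however long they are (Lemmas~\ref{head}
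and~\ref{tail}).

In the next two lemmas, $\phi$ is a function on the words in the above
letters such that
\begin{equation}\label{phi}
\phi(z)=[z](t)\ \mbox{ for a fixed tensor } t,\qquad
\phi(z)=0\ \mbox{ for all } z<\un w .
\end{equation}
For a set of letters $H$ put
$\phi_H(z)=\sum_\pi\sgn(\pi)\phi(\pi z)$, where $\pi$ runs over the
permutations of $H$. The function $\phi_H$ is alternating in $H$.

\begin{lemma}\label{local}
Let $u$ be the beginning of $\un w$ which ends with $c_jb_j$. Let
$h_1,\ldots,h_4$ be distinct letters which are lower than $b_j$ and do not
occur in $u$, and let $H=\{h_1,h_2,h_3\}$. Then, on the words beginning with
$u$, the function $\phi_H$ is alternating in $h_1,\ldots,h_4$.
\end{lemma}
\begin{proof}
Let $z$ begin with $u$, and write $c=c_j$, $b=b_j$. Let $\rho$ run over the
row group and $\kappa$ over the column group of the tableau
$$\begin{array}{|c|c|}\hline c&h_1\\ \hline b&h_2\\ \hline h_4&h_3\\ \hline
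\end{array}\;.$$
By the remark after Lemma~\ref{hook},
$$\sum\nolimits_{\kappa,\rho}\sgn(\kappa)\,\phi(\kappa\rho z)=0 .$$
The word $\kappa\rho z$ agrees with $\un w$ before the position of $c$, and
its next two letters are $\kappa\rho(c)$ and $\kappa\rho(b)$. Since
$c>b>h_i$ for all $i$, this word is lower than $\un w$ unless $\kappa\rho$
fixes both $c$ and $b$.

Suppose that it fixes them. As $\kappa$ preserves the columns of the
tableau, $\rho$ fixes $c$ and $b$, so $\rho$ is $1$ or $(h_3h_4)$. Then
$\kappa$ fixes $c,b,h_4$ and is an arbitrary permutation of $H$.
By~(\ref{phi}) the relation becomes
$$\phi_H(z)+\phi_H((h_3h_4)z)=0 .$$
The transposition $(h_3h_4)$ and the permutations of $H$ generate all
permutations of the four letters.
\end{proof}

\begin{lemma}\label{dep}
The word $\un w$ is dependent.
\end{lemma}
\begin{proof}
By linear algebra, it is enough to show that~(\ref{phi}) implies
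$\phi(\un w)=0$. For $1\leq j\leq k$ let $\psi_j=\phi_H$ with
$H=\{a_{j+2},a_{j+3},a_{j+4}\}$. We prove by induction on $j$ that $\psi_j$
vanishes on all words beginning with $\un u_j$.

Let $j=1$. Apply Lemma~\ref{local} with $h_4=a_1$ and with $h_4=a_2$. It
shows that $\psi_1$ is alternating in $a_1,\ldots,a_5$ on the words
beginning with $c_1b_1$. Thus $\psi_1(z)=-\psi_1((a_1a_2)z)$ for every word
$z$ beginning with $\un u_1$. All words in the sum $\psi_1((a_1a_2)z)$ begin
with $c_1b_1a_1$, so they are lower than $\un w$. Hence $\psi_1(z)=0$.

Let $j\geq2$, and consider only words beginning with $\un u_{j-1}c_jb_j$.
Put $L=\{a_{j+1},\ldots,a_{j+4}\}$. Splitting the sum $\phi_L(z)$ into
cosets, we write it as a sum of four terms $\sgn(\tau)\psi_{j-1}(\tau z)$,
where $\tau$ permutes $L$. These terms vanish by the induction hypothesis.
In the same way $\phi_L(z)$ is a sum of four terms
$\sgn(\tau)\psi_j(\tau z)$, and each of these equals $\psi_j(z)$ by
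Lemma~\ref{local}. So $4\psi_j(z)=0$, which completes the induction.

Finally, $\un w=\un u_ka_{k+4}a_{k+3}a_{k+2}$, and every non-trivial
permutation of the last three letters lowers this word. Therefore
$\phi(\un w)=\psi_k(\un w)=0$.
\end{proof}

We turn to witnesses. Put $U=\lin\{e_2,e_3\}$ and identify $U^*$ with
$\lin\{\ep_2,\ep_3\}$. Then $U^*$ annihilates $e_1$, and $\ep_1$ annihilates
$U$.

\begin{lemma}\label{theta}
There is a tensor $\theta\in(U^*)^{\otimes2}\otimes U^{\otimes3}$ with rows
$1,2$ and columns $c,b,h$ such that
$$\con1b\theta=0,\quad\con1h\theta=0,\quad\con2h\con1c\theta=0,\quad
\con2b\con1c\theta=e_2 .$$
\end{lemma}
\begin{proof}
Let $\{i,j,l\}=\{c,b,h\}$. Denote by $Z_{ij}$ the tensor
$\ep_3\otimes e_3\otimes e_2$, with its factors placed in row $2$, column $i$
and column $j$, respectively. Denote by $\delta_l$ the identity operator of
$U$, regarded as an element of $U\otimes U^*$ and placed in column $l$ and
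row $1$. Its supertrace is $1-1=0$. Hence
$$\con1l(\delta_l\otimes Z_{ij})=0,\quad
\con1i(\delta_l\otimes Z_{ij})=Z_{lj},\quad
\con1j(\delta_l\otimes Z_{ij})=Z_{il}.$$
Put
$$\theta=\tfrac12\,(\delta_b\otimes Z_{ch}+\delta_h\otimes Z_{bc}
-\delta_c\otimes Z_{hb}).$$
Then $\con1b\theta=\frac12(Z_{hc}-Z_{hc})=0$,
$\con1h\theta=\frac12(Z_{cb}-Z_{cb})=0$ and $\con1c\theta=Z_{bh}$. It remains
to note that $\con2hZ_{bh}=0$ and $\con2bZ_{bh}=e_2$.
\end{proof}

\begin{lemma}\label{head}
The word $\un u_i$ has a witness for $1\leq i\leq k$.
\end{lemma}
\begin{proof}
Let $t$ be the tensor product of the following factors:
\begin{itemize}
\item $\theta$ in the rows $1,2$ and the columns $c=c_1$, $b=b_1$, $h=a_1$,
and $\ep_2$ in the row of $a_1$;
\item $e_1$ in the column $a_l$ and $\ep_1$ in the row of $a_l$, for
$2\leq l\leq i+1$;
\item $e_2$ in the column $c_j$ and $\ep_2$ in the row of $c_j$, for
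$2\leq j\leq i$;
\item $e_3$ in the column $b_j$ and $\ep_3$ in the row of $b_j$, for
$2\leq j\leq i$.
\end{itemize}
Then $[\un u_i](t)=\pm1$. We check~(\ref{wit}) for all pairs in which a
letter of $\un u_i$ precedes a lower one. For the pairs $(c_1,b_1)$,
$(c_1,a_1)$, $(b_1,a_1)$ it holds by Lemma~\ref{theta}. For $(a_2,a_1)$ it
holds because $\ep_1$ annihilates $U$. For $(c_j,a_l)$ and $(b_j,a_l)$ with
$l\geq2$ it holds because $U^*$ annihilates $e_1$. For $(c_j,b_j)$ with
$j\geq2$ it holds because $\ep_2(e_3)=0$. There are no other such pairs.
\end{proof}

\begin{lemma}\label{onto}
Let $N$ be the space of tensors $t$ with rows $1,2,3$ and columns
$c,b,a,h_1,h_2,h_3$ such that $\con1bt=0$ and
$$\con1yt=0,\qquad\con2y\con1ct=0\qquad\mbox{for } y\in\{a,h_1,h_2,h_3\}.$$
Then the map $\con3a\con2b\con1c:N\to V^{\otimes3}$ is surjective.
\end{lemma}
\begin{proof}
The image $I$ is stable under $\gl(V)$ and under the group $S_3$ permuting
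$h_1,h_2,h_3$. We exhibit two of its elements.

Place $\ep_1,\ep_2,\ep_3$ in the rows $1,2,3$, place $e_1,e_2$ in the columns
$c,b$, and place $e_3$ in the other four columns. This tensor lies in $N$,
so $\xi=e_3\otimes e_3\otimes e_3\in I$.

Next, place $\theta$ in the rows $1,2$ and the columns $c,b,h_3$, place
$\ep_1$ in row $3$, and place $e_1$ in the columns $a,h_1,h_2$. This tensor
also lies in $N$, so $e_1\otimes e_1\otimes e_2\in I$.

Applying the operators $E_{i2}$, we get $e_1\otimes e_1\otimes V\subset I$.
The tensors $\eta\in V^{\otimes2}$ with $\eta\otimes V\subset I$ form a
$\gl(V)$-submodule. It contains $e_1\otimes e_1$ and its images under
$E_{21}$, $E_{31}$, $E_{21}^2$, $E_{31}E_{21}$, and these five tensors span
the space of supersymmetric tensors. Hence $(1+\tau)V^{\otimes3}\subset I$
for every transposition $\tau\in S_3$. In other words, $S_3$ acts on
$V^{\otimes3}/I$ by the sign character.

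As $6\neq0$ in $K$, it remains to show that $I$ contains all
super-alternating tensors. They are spanned by the alternations of the basis
tensors in which neither $e_1$ nor $e_2$ is repeated, so they form a space of
dimension at most $4$. The tensors $\xi$, $E_{13}\xi$, $E_{23}\xi$,
$E_{13}E_{23}\xi$ are super-alternating and lie in $I$. Each is a signed sum
of distinct basis tensors, and their weights are different. So they span
this space.
\end{proof}

\begin{lemma}\label{tail}
The word $\un v_j$ has a witness for $2\leq j\leq k+1$.
\end{lemma}
\begin{proof}
We use descending induction on $j$. For $\un v_{k+1}$ place $e_1,e_2,e_3$ in
the columns $a_{k+4},a_{k+3},a_{k+2}$ and $\ep_1,\ep_2,\ep_3$ in the rows
$1,2,3$.

Let $j\leq k$, so that $\un v_j=c_jb_ja_{j+1}\un v_{j+1}$. Let $t'$ be a
witness for $\un v_{j+1}$, with its rows renumbered $4,5,\ldots$. The only
letters of $\un v_{j+1}$ lower than $c_j$ are $a_{j+2},a_{j+3},a_{j+4}$, and
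none is lower than $a_{j+1}$. Write $t'=\sum_\mu\xi_\mu\otimes\eta_\mu$, where
$\xi_\mu\in V^{\otimes3}$ occupies these three columns.

Apply Lemma~\ref{onto} with $c=c_j$, $b=b_j$, $a=a_{j+1}$, choose a preimage
$t_\mu\in N$ of each $\xi_\mu$, and put $t=\sum_\mu t_\mu\otimes\eta_\mu$.
The conditions~(\ref{wit}) with $i=1,2$ hold by the definition of $N$, and
there are no conditions with $i=3$. Contracting the first three rows with
their letters turns $t$ into $t'$. This gives the conditions with $i\geq4$
and the inequality $[\un v_j](t)\neq0$.
\end{proof}

\begin{proofof}{\ref{theo1}}
By Lemma~\ref{dep} and item 3 of Proposition~\ref{transfer}, there is a
normal word $s$ such that $\un w\prec s$ and $\un ws$ is reducible. By
Lemma~\ref{pattern}, some subsequence $o$ of $\un ws$ is an obstruction.

Consider the disjoint subwords $B_{i+1}B_{i+2}B_{i+3}$, where
$i=1,4,7,\ldots$ and $i+3\leq k$. Their number is $\lfloor(k-1)/3\rfloor$.
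We claim that $o$ meets each of them.

Otherwise $o$ is a subsequence of $\un u_i\,\un v_{i+4}\,s$ for some such
$i$. The highest letter of $\un u_i$ is $c_i$, and the lowest letter of
$\un v_{i+4}$ is $a_{i+5}$. So $\un u_i\prec\un v_{i+4}$. By
Lemmas~\ref{head},~\ref{tail} and items 1, 2 of Proposition~\ref{transfer},
the word $\un u_i\,\un v_{i+4}\,s$ is normal. But it contains the reducible
word $o$, contrary to item 1 of Lemma~\ref{pattern}.
\end{proofof}

\begin{remark}
For $p=0$ the $T$-ideal $\Gamma$ is finitely generated~\cite{Kemer}.
Nevertheless, by Theorem~\ref{theo1}, no finite set of its identities yields
all highest words by monotonous substitutions and multiplication by words.
So the completion under composition, which stops in degree $5$ for $x^3=0$
and $p=2,3$ (see~\cite{Lop}), never stops for $M_{2,1}$.
\end{remark}

\section{Codimensions in the case of $p>3$}

The number $c_d(\Gamma)$ of normal words in $d$ given letters is the $d$th
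{\it codimension} of a $T$-ideal $\Gamma$. For $p=0$ and $\Gamma\neq0$,
Giambruno and Zaicev~\cite{GZ} proved Amitsur's conjecture that the {\it
exponent} $\lim c_d(\Gamma)^{1/d}$ exists and is an integer. A comparison of
the two bijections of Section 2 shows that integrality fails for $p>3$. The
$T$-ideals involved go back to Razmyslov~\cite{RazBook} and
Kemer~\cite{Kemer01}; we do not know a reference for their exponents.

\begin{theo}\label{theo2}
For $p>3$ there is a $T$-ideal with exponent $4\cos^2(\pi/p)$.
\end{theo}

Let $S_\infty$ be the finitary symmetric group on $\{0,1,2,\ldots\}$, let
$S_d$ be the subgroup permuting the first $d$ symbols, and let $J$ be a
two-sided ideal of $KS_\infty$. Put $q_d=\dim KS_d/(J\cap KS_d)$. Identify a
word $z=x_{i_1}\cdots x_{i_d}$ with the cycle $\hat z=(0\,i_1\ldots i_d)$.

Inserting a new letter immediately before or after a given symbol amounts to
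multiplication by a transposition, and renaming letters is a conjugation.
Hence the polynomials which lie in $J$ are closed under substitution of
words and multiplication by words. They form the multilinear part of a
$T$-ideal $\Gamma_J$.

\begin{lemma}\label{codim}
We have $q_{d+1}/(d+1)\leq c_d(\Gamma_J)\leq q_{d+1}$.
\end{lemma}
\begin{proof}
The upper bound follows from the definition. For the lower bound, write
each $\sigma\in S_{d+1}$ as the sequence $\sigma(0)\ldots\sigma(d)$ and order
these sequences lexicographically. Exactly $q_{d+1}$ of them are not highest
terms of elements of $J\cap KS_{d+1}$. At least $q_{d+1}/(d+1)$ of these end
with the same symbol $m$. Let $i_1\ldots i_d\,m$ be one of them. It is enough
to show that $z=i_1\cdots i_d$ is a normal word in the ordered alphabet
$\{0,\ldots,d\}\setminus\{m\}$.

As $J$ is stable under conjugation, we may form the cycles with $m$ in place
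of $0$. Suppose that $\hat z-\sum_{u<z}\alpha_u\hat u\in J$. Multiply this
element on the right by the permutation $\tau$ with sequence
$m\,i_1\ldots i_d$. The sequence of $\hat z\tau$ is $i_1\ldots i_d\,m$. The
sequence of $\hat u\tau$ agrees with $u$ up to and including the first
position where $u$ differs from $z$, so it is lower. Thus
$i_1\ldots i_d\,m$ is a highest term, a contradiction.
\end{proof}

\begin{proofof}{\ref{theo2}}
Let $\Lambda_d$ be the set of partitions $(\lambda_1,\lambda_2)$ of $d$ with
$\lambda_2\geq0$ and $0\leq\lambda_1-\lambda_2\leq p-2$.
Kleshchev~\cite{Kle} and Mathieu~\cite{Mat} proved that, for
$\lambda\in\Lambda_d$, the restriction of the simple $KS_d$-module
$D^\lambda$ to $S_{d-1}$ is the direct sum of the modules $D^\mu$, where
$\mu\in\Lambda_{d-1}$ is obtained from $\lambda$ by removing a box. Every
$\mu\in\Lambda_{d-1}$ occurs for some $\lambda$.

Therefore the annihilators $J_d$ of the modules
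$\bigoplus_{\lambda\in\Lambda_d}D^\lambda$ satisfy
$J_d\cap KS_{d-1}=J_{d-1}$, and their union $J$ is an ideal of $KS_\infty$.
The $D^\lambda$ are absolutely simple and pairwise non-isomorphic, so
$q_d=\sum_{\lambda\in\Lambda_d}(\dim D^\lambda)^2$.

By the branching rule, this is the number of closed walks of length $2d$
from the vertex $0$ of the path with vertices $0,1,\ldots,p-2$. The largest
eigenvalue of this graph is $2\cos(\pi/p)$. Hence $q_d^{1/d}$ tends to
$4\cos^2(\pi/p)$, and by Lemma~\ref{codim} so does $c_d(\Gamma_J)^{1/d}$.
\end{proofof}

\end{document}
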